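\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}

\title{Cliques versus independent sets in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r,s>k\ge2$. How many $s$-cliques can a $k$-uniform hypergraph have, given its number of independent $r$-sets? Huang, Linial, Naves, Peled and Sudakov found the asymptotic answer for graphs. We solve the problem for all $k,r,s$: an asymptotically extremal hypergraph consists of the $k$-sets with at least $j$ vertices in a fixed set, for some $1\le j\le k$. For all sufficiently large hypergraphs we also prove a bound with no error term, together with a linear stability theorem. These two results are new even for graphs.
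\end{abstract}

\section{Introduction}

The Kruskal--Katona theorem \cite{Kat,Kru} gives the largest number of $s$-cliques in a $k$-uniform hypergraph, or \emph{$k$-graph}, with a given number of edges. One may instead prescribe the number of independent $r$-sets, the classical theorem being the case $r=k$. Huang, Linial, Naves, Peled and Sudakov \cite{HLNPS} solved this problem asymptotically for graphs. They showed that a clique with isolated vertices, or the complement of such a graph, is always asymptotically optimal, and they proved a qualitative stability theorem. Frankl, Kato, Katona and Tokushige \cite{FKKT} independently treated the case $r=s$. For a related recent result on graphs, see \cite{BGLMMV}.

For hypergraphs the question is an isoperimetric one. When $r=s=k+1$, it asks for the smallest neighbourhood of a family of $s$-sets in the Johnson graph; see \cite{BL,CEK,DSV}. Harper \cite{Har} solved the asymptotic vertex-isoperimetric problem for Hamming graphs, and Lin, Wang, Zhang and Zhou \cite[Section 2]{LWZZ} transferred his bound to the Johnson graph. The same transfer, applied to neighbourhoods of larger radius, covers $r=s$, so we claim no novelty for the asymptotic bound in that case. This approach needs the cliques and the independent sets to lie in the same product space, and it does not seem to apply when $r\ne s$.

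To state our results, fix $r,s>k\ge2$. For an $n$-vertex $k$-graph $H$, let $P(H)$ be the proportion of $s$-sets that are cliques and $Q(H)$ the proportion of $r$-sets that are independent. For a vertex set $S$ and $1\le j\le k$, the \emph{ball} $B(S,j)$ consists of all $k$-sets with at least $j$ vertices in $S$. If $|S|/n\to t$, its two densities tend to
\[
P_j(t)=\sum_{i=s-k+j}^{s}\binom si t^i(1-t)^{s-i},\qquad
Q_j(t)=\sum_{i=0}^{j-1}\binom ri t^i(1-t)^{r-i}.
\]
Put $M(x)=\max_{1\le j\le k}P_j(Q_j^{-1}(x))$. This function is continuous and decreases strictly from $M(0)=1$ to $M(1)=0$.

\begin{theorem}\label{main}
Let $r,s>k\ge2$ and $0\le x\le1$. An $n$-vertex $k$-graph with at least $xn^r/r!$ independent $r$-sets has at most $M(x)n^s/s!$ cliques of size $s$. In particular $P(H)\le M(Q(H))+o(1)$, and for every $x$ this is asymptotically attained by a ball.
\end{theorem}

For $k=2$ we recover the main theorem of \cite{HLNPS}. For larger $k$, cliques ($j=k$) and their complements ($j=1$) no longer suffice. For instance, if $k=3$, $r=s=4$ and $x=5/16$, then only $j=2$ is optimal.

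Our second theorem removes the error term. Given $n$ and $j$, join the points $(Q(B),P(B))$ for $B=B([m],j)$, $m=0,1,\dots,n$, by a polygonal path. Let $\Psi_j(x)$ be the height of the highest point of this path above $x$, and let $\Psi=\max_j\Psi_j$. These functions are non-increasing, and $\Psi\to M$ uniformly on compact subsets of $(0,1)$ as $n\to\infty$.

\begin{theorem}\label{exact}
For all $r,s>k\ge2$ there is $n_0$ such that every $k$-graph $H$ on $n\ge n_0$ vertices satisfies
\[
P(H)\le\Psi(Q(H)).
\]
\end{theorem}

Thus every ball on the upper envelope of the $k$ paths is exactly extremal: no $k$-graph has as many independent $r$-sets and more $s$-cliques. Moreover, the loss is linear in the distance from a ball.

\begin{theorem}\label{stability}
For all $r,s>k\ge2$ and $\epsilon>0$ there are $c>0$ and $n_0$ with the following property. If $H$ has $n\ge n_0$ vertices and $\epsilon\le Q(H)\le1-\epsilon$, then some ball $B$ on $V(H)$ satisfies
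\[
P(H)\le\Psi(Q(H))-c\,\frac{|H\triangle B|}{n^k}.
\]
\end{theorem}

The linear dependence is best possible, since changing one edge changes $P$ and $Q$ by $O(n^{-k})$. One might hope for an exact description of the extremal families between consecutive balls as well. A folklore conjecture reported by Bollob\'as and Leader \cite{BL} proposes such a description for the Johnson graph. We show in Section \ref{remarks} that it is false in the form stated in \cite{CEK}.

As in \cite{HLNPS}, we begin with shifting and then use second-order conditions on vertex weights. Shifted hypergraphs have no description as simple as that of threshold graphs, so the rest of the argument is different. We optimize the links of vertices and of pairs, in the spirit of Zykov's symmetrization \cite{Zyk}, and then perturb the first and last classes of twin vertices. The use of these classes was suggested by the pushing--pulling method \cite{AK}. The search for two unstable directions was suggested by the treatment of Gaussian isoperimetry in \cite{MR}.

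Section \ref{shifting} reduces the problem to a continuous one, which we solve in Section \ref{mainsec}. Theorem \ref{stability} is proved in Section \ref{stabsec} and Theorem \ref{exact} in Section \ref{exactsec}. Throughout, $a=s-k\ge1$ and $b=r-k\ge1$.

\section{Shifting}\label{shifting}

We recall the standard shifting operation; see \cite{Fra}. For distinct vertices $u,v$, let $A_u$ and $A_v$ be the families of $(k-1)$-sets that avoid both vertices and form an edge with $u$ and with $v$, respectively. The \emph{shift} from $v$ to $u$ replaces $A_u$ by $A_u\cup A_v$ and $A_v$ by $A_u\cap A_v$. It changes $O(n^{k-1})$ edges. Repeated shifts with $u<v$ turn any $k$-graph on $[n]$ into a \emph{shifted} one, in which replacing a vertex of an edge by a smaller vertex outside it gives an edge.

\begin{lemma}\label{shift}
A shift decreases neither $P$ nor $Q$.
\end{lemma}
\begin{proof}
A set containing both or neither of $u,v$ is a clique after the shift exactly when it was one before. Let $X$ avoid both vertices. If one of $X+u$, $X+v$ was a clique, then $X+u$ is a clique afterwards. If both were, both remain cliques. For independent sets, pass to the complement.
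\end{proof}

A \emph{pattern} is a symmetric measurable set $W\subseteq[0,1]^k$, whose elements we call edges. Let $P(W)$ be the probability that $s$ independent uniform points form a clique, and define $Q(W)$ similarly. Write $\|W-W'\|$ for the measure of the symmetric difference; $P$ and $Q$ are Lipschitz in this distance. A pattern is \emph{monotone} if decreasing a coordinate of an edge gives an edge. The ball $W_{t,j}$ consists of the points with at least $j$ coordinates below $t$.

Given $H$ on $[n]$, cut $[0,1]$ into $n$ equal intervals and let $W_H$ be the union of the cubes corresponding to the edges. The densities of $H$ and $W_H$ differ by $O(1/n)$.

\begin{lemma}\label{compact}
If $H_n$ is shifted and $n\to\infty$, then a subsequence of $W_{H_n}$ converges to a monotone pattern. For every $x\in[0,1]$, the maximum of $P(W)$ over all patterns with $Q(W)\ge x$ is attained by a monotone pattern.
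\end{lemma}
\begin{proof}
The down-closure of $W_{H_n}$ differs from it only in cubes with a repeated index, which have total measure $O(1/n)$. Monotone sets form a compact family in our distance, by Helly's selection argument. This proves the first statement. Every pattern is a limit of patterns $W_H$, so the second follows by shifting a maximizing sequence.
\end{proof}

\section{Main result}\label{mainsec}

We prove the following continuous version of Theorem \ref{main}.

\begin{theorem}\label{pattern}
Let $W$ be a monotone pattern with $0<Q(W)<1$. Suppose that $P(W')\le P(W)$ for every pattern $W'$ with $Q(W')\ge Q(W)$. Then $W$ is a ball, up to a null set.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $0<x<1$. The maximizer $W$ in Lemma \ref{compact} has $P(W)\ge M(x)>0$, so $Q(W)<1$. By Theorem \ref{pattern} it is a ball, whence $P(W)=M(x)$. Thus every pattern $W'$ satisfies $P(W')\le M(Q(W'))$. Apply this to $W_H$, in which every $s$-clique of $H$ contributes $s!/n^s$ to $P$ and every independent $r$-set contributes $r!/n^r$ to $Q$.
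\end{proof}

Fix $W$ as in Theorem \ref{pattern}. Constants in this section may depend on $W$. Let $L_y\subseteq[0,1]^{k-1}$ be the link of $y$, and $L_{yz}\subseteq[0,1]^{k-2}$ the link of the pair $y,z$. The sets $L_y$ decrease with $y$, so they have one-sided limits $L_{y^-}\supseteq L_{y^+}$. These agree up to a null set for all but countably many $y$. We regard $y^-<y^+$ as points, and write $y$ when they have the same link.

For a symmetric set $A\subseteq[0,1]^{k-1}$, let $p(A)$ be $s$ times the probability that $s-1$ random points form a clique together with a new vertex whose link is $A$. Define $q(A)$ in the same way for independent $r$-sets, and put $p(y)=p(L_y)$ and $q(y)=q(L_y)$. For $y<z$, adding $a$ small points to a tuple $T\in L_y\setminus L_z$ shows that
\begin{equation}\label{strict}
p(y)-p(z)\ge\int_{L_y\setminus L_z}\min(T,y)^a\,dT .
\end{equation}
Since $W$ is neither null nor co-null, its links are not all equal. Hence $p$ is non-increasing and not constant. Likewise $q$ is non-decreasing and not constant. Let $h_0(y)=2y-1$, and define
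\[
\lambda=-\frac{\int ph_0}{\int qh_0}>0,\qquad \cL=P+\lambda Q,\qquad \Lambda=p+\lambda q .
\]

Now consider two new vertices with links $A,A'$, and let the link of the pair be a symmetric set $G\subseteq[0,1]^{k-2}$. Put
\begin{align*}
\Gamma(A,A';G)={}&s(s-1)\Pr[\text{they form a clique with $s-2$ random points}]\\
&+\lambda r(r-1)\Pr[\text{they form an independent set with $r-2$ random points}],
\end{align*}
and $\Gamma(y,z)=\sup_G\Gamma(L_y,L_z;G)$. This kernel is symmetric, and $|\Gamma(y,z)-\Gamma(y',z)|\le C\|L_y-L_{y'}\|$. For signed measures we write $p(h)=\int p\,dh$ and $\Gamma(h,h')=\iint\Gamma\,dh\,dh'$.

\begin{lemma}\label{local}
The following hold.
\begin{enumerate}
\item[(i)] $\Lambda(A)\le\Lambda(L_{y^\pm})$ for all $A$ and $y$. In particular, $p(y)+\lambda q(y)$ is constant.
\item[(ii)] $\Gamma(y,z)=\Gamma(L_y,L_z;L_{yz})$ for almost every $(y,z)$.
\item[(iii)] Let $h$ be a linear combination of point masses and a bounded density, with total mass $0$. If $p(h)=0$, then $\Gamma(h,h)\le0$.
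\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ be bounded with integral $0$, and let $\theta$ be small. Sampling from a pattern $U$ with density $1+\theta h$ is the same as sampling uniformly from a reparametrized pattern $U^\theta$. Both $P(U^\theta)$ and $Q(U^\theta)$ are polynomials in $\theta$ whose coefficients are Lipschitz in $U$.

Take $h=h_0$. At $U=W$ and $\theta=0$, the derivative of $Q$ is positive and that of $\cL$ is zero. So for $U$ close to $W$ there is $\theta=O(|Q(U)-Q(W)|)$ with $Q(U^\theta)=Q(W)$. By extremality, $\cL(U^\theta)\le\cL(W)$. Between $0$ and $\theta$ the derivative of $\cL$ is $O(\|U-W\|)$. Therefore
\begin{equation}\label{mult}
\cL(U)-\cL(W)\le C\,|Q(U)-Q(W)|\cdot\|U-W\|\le C'\|U-W\|^2 .
\end{equation}

(i) Give the link $A$ to all points of an interval $I$ of length $\eta$, changing only tuples with exactly one entry in $I$. Then $\cL$ changes by $\int_I(\Lambda(A)-\Lambda(L_z))\,dz+O(\eta^2)$, which is at most $O(\eta^2)$ by \eqref{mult}. Divide by $\eta$ and shrink $I$ to $y^\pm$.

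(ii) Take disjoint intervals $I,I'$ of length $\eta$, and let $G$ decide the tuples with exactly one entry in each. Then $\cL$ changes by
\[
\iint_{I\times I'}\big(\Gamma(L_y,L_z;G)-\Gamma(L_y,L_z;L_{yz})\big)\,dy\,dz+O(\eta^3),
\]
which is at most $O(\eta^4)$. By Lebesgue's differentiation theorem the integrand is non-positive almost everywhere. Apply this to a countable dense family of sets $G$.

(iii) First let $h$ be bounded. By (i), $q(h)=0$, so $Q(W^\theta)-Q(W)=O(\theta^2)$. By (i) and (ii), $\cL(W^\theta)-\cL(W)=\frac12\theta^2\Gamma(h,h)+O(\theta^3)$. Since $\|W^\theta-W\|\to0$, the first inequality in \eqref{mult} gives $\Gamma(h,h)\le0$. In general, replace each point mass by a uniform distribution on a short one-sided interval, restore $p(h)=0$ by adding a small multiple of $h_0$, and pass to the limit.
\end{proof}

From now on we use extremality only through Lemma \ref{local}. Its conclusions are preserved by \emph{duality}, that is, by complementing $W$ and reflecting $[0,1]$. Duality interchanges $(s,a,p)$ with $(r,b,q)$, replaces $\lambda$ by $1/\lambda$, and divides $\Lambda$ and $\Gamma$ by $\lambda$.

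The next two lemmas describe the kernel.

\begin{lemma}\label{peak}
If $x\le y\le z$, then $\Gamma(x,z)\le\min\{\Gamma(x,y),\Gamma(y,z)\}$. Consequently, for $h=\delta_y-\delta_z$ we have $\Gamma(h,h)\ge\Gamma(y,y)-\Gamma(y,z)\ge0$.
\end{lemma}
\begin{proof}
For fixed $G$, the quantity $\Gamma(A,A';G)$ depends only on $A\cap A'$ and $A\cup A'$. It increases with the first set and decreases with the second, and the links are nested.
\end{proof}

\begin{lemma}\label{identity}
For every point $x$,
\begin{align*}
\int_0^x\big(\Gamma(z,z)-\Gamma(z,x)\big)\,dz&=a\big(p(0^+)-p(x)\big),\\
\int_x^1\big(\Gamma(z,z)-\Gamma(z,x)\big)\,dz&=b\big(p(x)-p(1^-)\big).
\end{align*}
\end{lemma}
\begin{proof}
By duality and Lemma \ref{local}(i), it suffices to prove the first identity. Call $y$ \emph{generic} if $y^-$ and $y^+$ have the same link and Lemma \ref{local}(ii) holds for almost every $z$. Fix generic $y<y'$, and let $F=L_y\setminus L_{y'}$. A tuple is \emph{clean} if it has no entry in $[y,y']$. The probability that a bounded number of random points contain a member of $F$ and are not clean is $O(e)$, where
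\[
e=(y'-y)|F|+|\{T\in F:T\text{ is not clean}\}|.
\]
Let $N(T)$ count the entries of $T$ below $y$, and let $F_i$ be the set of clean $T\in F$ with $N(T)=i$. We compare tuples entrywise after sorting them.

\emph{Comparable clean members of $F$ belong to the same $F_i$.} Indeed, if $T'\le T$ and $N(T')>N(T)$, then $T'+y'\le T+y$, and so $T\in L_y$ forces $T'\in L_{y'}$.

Let $\cX$ be the event that a random $(s-1)$-tuple $X$ is clean and forms a clique with $y$ but not with $y'$. A tuple is a clique precisely when its $k$ largest entries form an edge. So for clean $X$, the event $\cX$ says that the $k-1$ largest entries form a tuple $T(X)\in F$ and the other $a$ entries lie below $y$. Dually, let $\cY$ be the event that a random $(r-1)$-tuple $Y$ is clean and is independent with $y'$ but not with $y$. It says that the $k-1$ smallest entries form a tuple $T(Y)\in F$ and the other $b$ entries lie above $y'$. For symmetric $U\subseteq F$ define
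\[
\sigma(U)=s\Pr[\cX,\ T(X)\in U],\qquad \tau(U)=\lambda r\Pr[\cY,\ T(Y)\in U].
\]

Suppose that $U$ is a \emph{lower subset} of $F_i$, meaning that it is closed downwards within $F_i$. Consider a new vertex with link $A=L_{y'}\cup U$. On $\cX$, every member of $F$ contained in $X$ lies below $T(X)$. Hence the new vertex forms a clique with $X$ exactly when $T(X)\in U$. Similarly, on $\cY$ it forms an independent set with $Y$ exactly when $T(Y)\notin U$. Thus $\Lambda(A)-\Lambda(L_{y'})=\sigma(U)-\tau(U)+O(e)$. Also
\[
0=\Lambda(L_y)-\Lambda(L_{y'})=\sum_i\big(\sigma(F_i)-\tau(F_i)\big)+O(e).
\]
Lemma \ref{local}(i) now gives
\begin{equation}\label{balance}
\sigma(U)\le\tau(U)+O(e),\qquad \sigma(F_i)=\tau(F_i)+O(e).
\end{equation}
By Lemma \ref{local}(ii) and \eqref{balance},
\begin{align}
\int_0^y\big(\Gamma(y,z)-\Gamma(y',z)\big)\,dz
&=s\,\E[N(X)1_{\cX}]-\lambda r\,\E[N(Y)1_{\cY}]+O(e)\notag\\
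&=\sum_i\big((a+i)\sigma(F_i)-i\,\tau(F_i)\big)+O(e)\notag\\
&=a\big(p(y)-p(y')\big)+O(e).\label{step}
\end{align}

Let $x$ be generic. Sum \eqref{step} over consecutive pairs of generic points $y_0<\dots<y_m=x$, where $y_0$ and all gaps are at most $\eta$. The left side telescopes to $\int_0^{y_{m-1}}(\Gamma(\hat z,z)-\Gamma(x,z))\,dz$, where $\hat z$ is the least $y_i\ge z$. As $\eta\to0$, this tends to the integral in the lemma.

It remains to check that the errors $e$ sum to $O(\eta)$. The sets $F$ are disjoint, which deals with the first term of $e$. For the second, fix $T'\in[0,1]^{k-2}$ and let $\ell(z)=\sup\{w:(w,z,T')\in W\}$, with $\sup\emptyset=0$. If $(z,T')\in F$ and $z\in[y,y']$, then $|z-\ell(z)|\le\eta$. Since $\ell$ is non-increasing, this confines $z$ to an interval of length $2\eta$ that depends only on $T'$. The identity follows for generic $x$, and for all other points by taking limits.
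\end{proof}

We now show that $W$ begins and ends with a class of twins, then that it has at most three classes, and finally that it has only two.

\begin{lemma}\label{ends}
There are $0<t\le u<1$ such that the link is constant on $(0,t)$ and on $(u,1)$, and
\[
\mu_1:=p(t^-)-p(t^+)>0,\qquad \mu_2:=p(u^-)-p(u^+)>0 .
\]
\end{lemma}
\begin{proof}
Let $t=\inf\{y:p(y)<p(0^+)\}$, so that $t<1$. Take a generic $x>t$ and put $\mu=p(0^+)-p(x)>0$. By Lemmas \ref{peak} and \ref{identity}, there is $z<x$ such that $h=\delta_z-\delta_x$ satisfies $\Gamma(h,h)\ge a\mu/x$. Apply Lemma \ref{local}(iii) to $h-\beta h_0$, where $\beta=p(h)/p(h_0)$. This gives
\[
\Gamma(h,h)\le2\beta\,\Gamma(h,h_0)-\beta^2\,\Gamma(h_0,h_0)\le Cp(h)\|L_z-L_x\|\le C\mu\|L_{0^+}-L_x\| .
\]
Hence $\|L_{0^+}-L_x\|\ge a/(Cx)$. Letting $x\downarrow t$, we see that $t>0$ and $\|L_{0^+}-L_{t^+}\|>0$. By \eqref{strict}, the link is constant on $(0,t)$ and $\mu_1>0$. Duality gives $u$, and $t\le u$ because $p$ jumps at $u$.
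\end{proof}

Put $h_1=\delta_{t^-}-\delta_{t^+}$, $h_2=\delta_{u^-}-\delta_{u^+}$ and $\gamma_i(z)=\Gamma(h_i,\delta_z)$.

\begin{lemma}\label{three}
If $t<u$, then the link is constant on $(t,u)$, and $\gamma_1=\gamma_2=0$ on this interval.
\end{lemma}
\begin{proof}
Taking the jumps at $t$ and $u$ in Lemma \ref{identity}, we get
\begin{equation}\label{jumps}
\int_0^t\gamma_1=a\mu_1,\qquad\int_t^1\gamma_1=-b\mu_1,\qquad
\int_0^u\gamma_2=a\mu_2,\qquad\int_u^1\gamma_2=-b\mu_2 .
\end{equation}
Both $\gamma_i$ are constant on $(0,t)$ and on $(u,1)$. By Lemma \ref{peak}, $\gamma_1\le0\le\gamma_2$ from $t^+$ to $u^-$. Let $I_1=-\int_t^u\gamma_1\ge0$ and $I_2=\int_t^u\gamma_2\ge0$. Then
\begin{align*}
\Gamma(h_1,h_1)&\ge\gamma_1(t^-)=\frac{a\mu_1}{t},&
\Gamma(h_1,h_2)&\le\gamma_2(t^-)=\frac{a\mu_2-I_2}{t},\\
\Gamma(h_2,h_2)&\ge-\gamma_2(u^+)=\frac{b\mu_2}{1-u},&
\Gamma(h_1,h_2)&\le-\gamma_1(u^+)=\frac{b\mu_1-I_1}{1-u}.
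\end{align*}
Apply Lemma \ref{local}(iii) to $h=\mu_2h_1-\mu_1h_2$, using each bound on the cross term once:
\[
0\ge\Gamma(h,h)\ge\mu_1\mu_2\Big(\frac{I_2}{t}+\frac{I_1}{1-u}\Big).
\]
So $\gamma_1=\gamma_2=0$ almost everywhere on $(t,u)$.

For almost all $y,z\in(t,u)$, the measure $g=\delta_y-\delta_z$ therefore has $\Gamma(h_1,g)=0$. Applying Lemma \ref{local}(iii) to $p(g)h_1-\mu_1g$ gives
\[
p(g)^2\,\Gamma(h_1,h_1)+\mu_1^2\,\Gamma(g,g)\le0 .
\]
As $\Gamma(h_1,h_1)>0$ and $\Gamma(g,g)\ge0$, we get $p(g)=0$. By \eqref{strict} the link is constant on $(t,u)$, and hence so are $\gamma_1$ and $\gamma_2$.
\end{proof}

\begin{lemma}\label{two}
We have $t=u$.
\end{lemma}
\begin{proof}
Suppose that $t<u$. A tuple has \emph{type} $(l,d,m)$ if it has $l$, $d$ and $m$ entries in $(0,t)$, $(t,u)$ and $(u,1)$, respectively. By Lemma \ref{three} and symmetry, $W$ is a union of types up to a null set. So are $F=L_{u^-}\setminus L_{u^+}$ and $F'=L_{t^-}\setminus L_{t^+}$.

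Let $y\uparrow u$ and $y'\downarrow u$ in the proof of Lemma \ref{identity}, so that $e\to0$. In the limit, $\sigma$ and $\tau$ have densities
\begin{equation}\label{dens}
s\binom{s-1}{a}\min(T,u)^a\qquad\text{and}\qquad\lambda r\binom{r-1}{b}\big(1-\max(T,u)\big)^b
\end{equation}
on $F$, and $\sigma(F)=\mu_2$. Let $N_t$ count entries below $t$. On $\cY$ we have $N_t(Y)=N_t(T(Y))$. On $\cX$ we have $N_t(X)\le a+N_t(T(X))$, with strict inequality with positive probability if $F$ contains a type with $l=0$. By \eqref{jumps} and Lemma \ref{three}, and then by the computation in \eqref{step} with $N_t$ in place of $N$,
\[
a\mu_2=\int_0^t\gamma_2\le a\mu_2+\sum_i\sum_{l\ge1}(\sigma-\tau)\big(F_i\cap\{N_t\ge l\}\big).
\]
Every summand is non-positive by \eqref{balance}, so all of them vanish and equality holds. Thus every type $(l,d,m)$ in $F$ has $l\ge1$ and has equal $\sigma$- and $\tau$-measure. Averaging \eqref{dens} over the type gives $\alpha_l=\beta_m$, where
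\[
\alpha_l=s\binom{s-1}{a}\frac{t^a}{\binom{a+l}{a}},\qquad
\beta_m=\lambda r\binom{r-1}{b}\frac{(1-u)^b}{\binom{b+m}{b}} .
\]
Dually, every type $(l,d,m)$ in $F'$ has $m\ge1$ and satisfies the same equation $\alpha_l=\beta_m$. Here one averages \eqref{dens} with $t$ in place of $u$.

Choose a type $(l,d,m)$ in $F$. Then $(l,d+1,m)$ is a type of edges and $(l,d,m+1)$ is not. Since $\alpha_{l-1}>\alpha_l=\beta_m$, the type $(l-1,d+1,m)$ lies in neither $F$ nor $F'$. It belongs to the link of the first class, so it belongs to all three links. Hence $(l-1,d+1,m+1)$ is a type of edges. By monotonicity so is $(l,d,m+1)$, a contradiction.
\end{proof}

By Lemmas \ref{ends} and \ref{two}, membership in $W$ depends almost everywhere only on the number of coordinates below $t$. As $W$ is monotone and non-trivial, it is a ball. This proves Theorem \ref{pattern}.

\section{Stability analysis}\label{stabsec}

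We first prove Theorem \ref{stability} near a ball, by repairing one link at a time. Constants in this section may depend on $k,r,s,\epsilon$, and $n$ is large.

\begin{lemma}\label{near}
For every $\epsilon>0$ there are $c,\eta_0>0$ with the following property. Let $\epsilon\le Q(H)\le1-\epsilon$, and let $B=B(S,j)$ minimize $|H\triangle B|$ among all balls. If $|H\triangle B|\le\eta_0n^k$, then
\[
P(H)\le\Psi_j(Q(H))-c\,|H\triangle B|/n^k .
\]
\end{lemma}
\begin{proof}
Let $m=|S|$. For small $\eta_0$, the ratio $m/n$ is bounded away from $0$ and $1$. The segment of the $j$th path between $m-1$ and $m$ has horizontal length $\Theta(1/n)$ and slope $-\lambda$, where
\[
\lambda=\frac{\binom{m-1}{a+j-1}\binom{n-m}{k-j}\big/\binom ns}{\binom{m-1}{j-1}\binom{n-m}{b+k-j}\big/\binom nr}=\Theta(1).
\]
Within distance $O(\eta_0)$ of $Q(B)$, the slope of $\Psi_j$ is $-\lambda+O(\eta_0+1/n)$. Put $\cL=P+\lambda Q$. The \emph{level} of a set is its number of vertices in $S$.

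\medskip
\noindent\textbf{Claim.} \emph{Let $|R|=d\ge1$, and let $D\subseteq B$ consist of edges containing $R$. If $R$ is a single vertex of $S$, assume that $D$ contains at most half of the edges of level $j$ through $R$. Then}
\begin{equation}\label{claim}
\cL(B)-\cL(B\setminus D)\ge c_1|D|/n^k-O(n^{-d-1}).
\end{equation}

Let $D_l$ be the part of $D$ of level $l$. Adding $a$ vertices of $S$ to a member of $D_l$ gives a clique of $B$ of level $a+l$. So deleting $D$ destroys $\Omega(|D_l|n^a)$ cliques of that level. An $r$-set becomes independent only if all its edges contain $R$. Since $r>k$, this forces the set to have level exactly $j$, and $R\subseteq S$. It therefore suffices to treat $D=D_j$, with $R\subseteq S$ and $d\le j$.

Let $\cF$ be the family of edges of level $j$ containing $R$, and put $\xi=|D|/|\cF|$. Let $x_d$ be the proportion of $s$-sets that contain $R$ and have level $a+j$. Let $y_d$ be the proportion of $r$-sets that contain $R$ and have level $j$. By averaging, at least a $\xi$-fraction of the former sets cease to be cliques, and at most a $\xi$-fraction of the latter become independent. Moreover,
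\[
x_d=\Theta(n^{-d}),\qquad \frac{x_d}{\lambda y_d}=\binom{a+j-1}{a}\Big/\binom{a+j-d}{a}.
\]
For $d\ge2$ this ratio is a constant greater than $1$, and \eqref{claim} follows.

For $d=1$ the ratio equals $1$, and we refine the averaging. Choose $f\in\cF$ uniformly. Obtain $f'$ by replacing a random vertex of $(f\cap S)\setminus R$ by a random vertex of $S\setminus f$. Obtain $f''$ by making the analogous replacement outside $S$. Put
\[
\pi_1=\Pr[f\in D,\ f'\notin D],\qquad\pi_2=\Pr[f\in D,\ f''\notin D],
\]
with $\pi_1=0$ if $j=1$ and $\pi_2=0$ if $j=k$. Since $a,b\ge1$, the two fractions above are in fact at least $\xi+\pi_1$ and at most $\xi-\pi_2$. With probability $1-O(1/n)$, two independent members of $\cF$ meet only in $R$. They are then joined by $k-1$ random replacements of these two kinds. Hence
\[
\xi/2\le\xi(1-\xi)\le k(\pi_1+\pi_2)+O(1/n).
\]
The loss in $\cL$ is at least $x_1(\pi_1+\pi_2)$, which proves the claim.

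\medskip
The complement of $B$ is the ball $B(V\setminus S,k-j+1)$. So the corresponding statement holds for adding non-edges to $B$; the change of $O(1/n)$ in $\lambda$ is absorbed by the error term.

Choose constants $\eta_0\ll\eta_1\ll\dots\ll\eta_k=1$, and suppose that $E=H\triangle B$ is non-empty. Take a smallest non-empty set $R$ contained in at least $\eta_{|R|}n^{k-|R|}$ members of $E$. Such a set exists, since every member of $E$ qualifies. Let $d=|R|$, let $E_R$ consist of the members of $E$ containing $R$, and put $H'=H\triangle E_R$.

By the choice of $R$, only an $O(\eta_{d-1}n^{-d})$ proportion of the $s$-sets and $r$-sets contain both $R$ and a member of $E\setminus E_R$. Therefore
\[
\cL(H')-\cL(H)=\cL(B)-\cL(B\triangle E_R)+O(\eta_{d-1}n^{-d}).
\]
Deleting $E_R\cap B$ and adding $E_R\setminus B$ simultaneously loses at least the sum of the two separate losses. Indeed, the old cliques and independent sets that are destroyed are the same, and no more new ones are created. When $d=1$, the extra hypothesis of the claim holds, since otherwise moving $R$ into or out of $S$ would give a ball closer to $H$.

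Write $\Phi=P-\Psi_j(Q)$. Since $|Q(H')-Q(H)|=O(n^{-d})$ and $|E_R|\ge\eta_dn^{k-d}$, we obtain
\[
\Phi(H')-\Phi(H)\ge c_1\frac{|E_R|}{n^k}-O\big((\eta_{d-1}+1/n)n^{-d}\big)\ge\frac{c_1}{2}\cdot\frac{|E_R|}{n^k}.
\]
The distance to $B$ has dropped by $|E_R|$, and the distance to any other ball by at most that much. So $B$ is still a nearest ball, and we may repeat the step until we reach $B$. As $\Phi(B)=0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Let $\rho(H)$ be the minimum of $|H\triangle B|/n^k$ over all balls, and take $\eta_0$ from Lemma \ref{near} with $\epsilon/2$ in place of $\epsilon$. It remains to show that $\Psi(Q(H))-P(H)$ is bounded below by a positive constant when $\rho(H)>\eta_0$ and $n$ is large.

Otherwise there is a sequence $H_n$ with $\rho(H_n)>\eta_0$, $Q(H_n)\to x\in[\epsilon,1-\epsilon]$ and $P(H_n)\ge M(x)-o(1)$. Shift each $H_n$ until it becomes a shifted $k$-graph $H_n'$. By Lemma \ref{shift}, Theorem \ref{main} and the strict monotonicity of $M$, the densities $(Q,P)$ of all the intermediate $k$-graphs tend to $(x,M(x))$. By Lemma \ref{compact} and Theorem \ref{pattern}, $\rho(H_n')\to0$ along a subsequence. A single shift changes $\rho$ by $O(1/n)$, so some intermediate $k$-graph has $\eta_0/2\le\rho\le\eta_0$. This contradicts Lemma \ref{near}.
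\end{proof}

\section{The exact bound}\label{exactsec}

To prove Theorem \ref{exact} we still have to treat very sparse and very dense $k$-graphs. We use the Kruskal--Katona theorem in two forms.
\begin{itemize}
\item Among $k$-graphs with a given number of edges, the initial segment of the colexicographic order has the most $s$-cliques \cite{Kat,Kru}.
\item A $k$-graph with $\binom xk$ edges, where $x\ge s$ is real, has at most $\binom xs$ cliques of size $s$. Equality holds only for a complete $k$-graph with isolated vertices. This form is due to Lov\'asz; see \cite{Kee}.
\end{itemize}
Put $\theta=(s-1)/(k-1)$, and note that $k\theta>s$. Since $(x-i)/(v-i)$ is non-increasing in $i$ for $x\le v$, the second form implies the following:
\begin{equation}\label{KK}
\text{a $(k-1)$-graph with $\xi\tbinom v{k-1}$ edges on $v$ vertices has at most $\xi^\theta\tbinom v{s-1}$ cliques of size $s-1$.}
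\end{equation}

\begin{lemma}\label{sparse}
There is $\epsilon>0$ such that, for large $n$, every $H$ with $Q(H)\ge1-\epsilon$ satisfies $P(H)\le\Psi_k(Q(H))$.
\end{lemma}
\begin{proof}
We may assume that $H$ is shifted. Let $Z$ be its number of $s$-cliques and $N$ its number of non-independent $r$-sets. For the clique $B([y],k)$ these numbers are
\[
Z_y=\binom ys,\qquad N_y=\sum_{z\le y}w_z,\quad\text{where }w_z=\binom{z-1}{k-1}\binom{n-z}{b}.
\]
We must show that $(N,Z)$ lies on or below the polygonal path through the points $(N_y,Z_y)$. We choose a large constant $m_0$ and constants $\epsilon\ll\epsilon'\ll\delta\ll1$. Take $m\ge k-1$ with $N_m\le N<N_{m+1}$. Then $m+1\le\epsilon'n$.

\emph{Case 1: $m<m_0$.} Here $N=O(n^b)$, so $H$ has boundedly many edges and $N=(|H|+o(1))\binom nb$. Write $|H|=\binom yk+\xi\binom y{k-1}$ with $y\ge k-1$ and $0\le\xi<1$. The height of the path at $N$ is $\binom ys+\xi\binom y{s-1}+o(1)$. On the other hand, Kruskal--Katona and \eqref{KK} give $Z\le\binom ys+\xi^\theta\binom y{s-1}$. There are finitely many possibilities for $(y,\xi,Z)$, so we are done unless $Z=\binom ys+\xi\binom y{s-1}$. In that case either $Z=0$, or $\xi=0$ and $H$ is a clique with isolated vertices. Both satisfy the bound.

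\emph{Case 2: $m\ge m_0$.} For $z\ge k$, let $\xi_z$ be the proportion of edges among the $k$-sets with largest vertex $z$. Since $H$ is shifted, $\xi_z$ is non-increasing. Also, an $r$-set is non-independent exactly when its $k$ smallest vertices form an edge. Together with \eqref{KK}, this gives
\[
N=\sum_z\xi_zw_z,\qquad Z\le\sum_z\xi_z^\theta\binom{z-1}{s-1}.
\]
The non-increasing sequences in $[0,1]$ form a simplex whose vertices are the indicators of initial segments. The last sum is convex, so on the hyperplane where $N$ is fixed it is maximized on an edge of this simplex. Hence there are $l\le h$ and $\xi\in[0,1]$ with
\[
N=N_l+\xi(N_h-N_l),\qquad Z\le Z_l+\xi^\theta(Z_h-Z_l).
\]
We have $l\le m$. If $h\le m$ then $Z\le Z_m$, so assume $h>m$. The bound on $Z$ is convex in $N$. It therefore suffices to check that it is at most $Z_y$ at $N=N_y$, for $y=m$ and $y=m+1$. This is trivial if $y=l$. Otherwise it says that $g(y)\ge g(h)$, where
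\[
g(y)=\frac{Z_y-Z_l}{(N_y-N_l)^\theta}.
\]

Since $\binom{z-1}{s-1}/w_z$ is non-decreasing in $z$, we have
\begin{equation}\label{ratio}
\frac{Z_y-Z_l}{N_y-N_l}\ge\frac{Z_y}{N_y}.
\end{equation}
By \eqref{ratio} and Bernoulli's inequality, $g(y+1)\le g(y)$ holds whenever $\binom y{s-1}/Z_y\le\theta w_{y+1}/N_y$. As $N_y\le\binom yk\binom nb$, it is enough that
\[
\frac{s}{y-s+1}\le\frac{k\theta}{y-k+1}\cdot\frac{\binom{n-y-1}{b}}{\binom nb}.
\]
Because $k\theta>s$, this holds for $m_0\le y\le\delta n$, which settles the case $h\le\delta n$.

Finally, if $h>\delta n$, then $N_h-N_l=\Omega_\delta(n^r)$, so $g(h)=O_\delta(n^{s-r\theta})$. For $y\in\{m,m+1\}$ with $y>l$, inequality \eqref{ratio} gives
\[
g(y)\ge Z_y/N_y^\theta=\Omega\big(y^{s-k\theta}n^{-b\theta}\big)=\Omega\big((\epsilon')^{s-k\theta}n^{s-r\theta}\big).
\]
This exceeds $g(h)$ when $\epsilon'$ is small enough.
\end{proof}

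\begin{proof}[Proof of Theorem \ref{exact}]
The theorem says that $(Q(H),P(H))$ is dominated coordinatewise by a point of one of the $k$ paths. This statement is preserved by complementing $H$ and interchanging $r$ and $s$. By Lemma \ref{sparse} we may therefore assume that $Q(H)$ and $P(H)$ are both at most $1-\epsilon$, for a fixed $\epsilon>0$. Choose $\epsilon'>0$ with $M(\epsilon')>1-\epsilon$. If $Q(H)<\epsilon'$, then $P(H)\le\Psi(\epsilon')\le\Psi(Q(H))$ for large $n$. Otherwise Theorem \ref{stability} applies.
\end{proof}

\section{Concluding remarks}\label{remarks}

Theorem \ref{exact} is attained at every ball on the envelope, but it does not give the exact maximum between such balls. There the answer can be irregular. The conjecture reported in \cite{BL}, as stated in \cite[Conjecture 1]{CEK}, concerns families of $s$-sets of a given size with the smallest neighbourhood in the Johnson graph. It asserts that some optimal family is \emph{sandwiched}. This means that, for some $S$ with $s\le|S|\le n-s$ and some $1\le l\le s$, the family contains every $s$-set with at least $l$ points in $S$, and each of its members has at least $l-1$ points in $S$. The following example is a variation on one used by Diego, Serra and Vena \cite{DSV} to show that colexicographic segments need not be optimal.

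\begin{proposition}
Let $\mathcal A$ consist of the $4$-subsets of $[11]$ with at most two points in $R=\{8,9,10,11\}$. For large $n$, up to isomorphism, $\mathcal A$ is the only family of $301$ four-element subsets of $[n]$ with the smallest neighbourhood. It is not sandwiched.
\end{proposition}
\begin{proof}
We have $|\mathcal A|=330-29=301$, and the shadow of $\mathcal A$ has $161$ triples. Let $\mathcal C$ be an optimal family of this size, and let $H$ be its shadow. The closed neighbourhood of $\mathcal C$ consists of the $4$-sets containing an edge of $H$, so it has size $|H|n+O(1)$. Hence $|H|\le161$.

Let $T(d)$ be the largest number of triangles in a graph with $d$ edges. By Kruskal--Katona, $T(40)=90$, and a $3$-graph with $120+d$ edges, where $0\le d\le45$, has at most $210+T(d)$ cliques of size $4$. It follows that $|H|=161$.

If $H$ has at least $12$ non-isolated vertices, then one of them has degree $d$ with $1\le d\le40$. Deleting this vertex gives
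\[
|\mathcal C|\le T(d)+210+T(41-d)\le210+T(40)=300,
\]
where the second inequality comes from gluing two graphs along an edge. This is a contradiction, so $H$ is the complete $3$-graph on $11$ vertices with four triples removed. The closed neighbourhood has size $161(n-11)+329$ if these triples lie in one $4$-set, and is larger by one otherwise. Thus $\mathcal C\cong\mathcal A$.

A sandwiched family with $l\le3$ has at least $n-3$ members. If $\mathcal A$ were sandwiched with $l=4$, then $|S\cap R|\le2$. Two points of $R\setminus S$ together with $1$ and $2$ would then form a member of $\mathcal A$ with at most two points in $S$, which is impossible.
\end{proof}

Theorem \ref{main} holds for every $n$. Our proof of Theorem \ref{exact} uses compactness and gives no explicit value of $n_0$. We have not been able to remove this restriction, and we know of no counterexample for small $n$.

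\begin{question}
Does $P(H)\le\Psi(Q(H))$ hold for all $n\ge\max\{r,s\}$?
\end{question}

\end{document}
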